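# Necessary and sufficient conditions for Studentized central limit theorems in linear structural error-in-variables models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine exactly when the Studentized modified least squares estimators of the slope in a linear structural error-in-variables model are asymptotically standard normal. The errors need only two moments, the explanatory variable is any nondegenerate random variable, and the intercept may be zero or unknown. When the normalizer contains the true slope, the criterion is the slow variation of one truncated second moment. For the completely data-based statistic, the explanatory variable must in addition be in the domain of attraction of the normal law. The main tool is an extension of the theorem of Giné, Götze and Mason to $t$-statistics computed from fitted residuals. For the intercept, four error moments suffice, whatever the tails of the explanatory variable.

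## Contents

1. Introduction
2. Main results
3. Proofs of main results

## 1. Introduction

In the linear structural error-in-variables model, the data are the pairs

$$y_i=\beta\xi_i+\alpha+\delta_i,\qquad x_i=\xi_i+\varepsilon_i,\qquad 1\le i\le n. \tag{1}$$

Neither the explanatory variables $\xi_i$ nor the errors $\delta_i,\varepsilon_i$ are observed. We put $c=0$ if $\alpha$ is known to be zero and $c=1$ if $\alpha$ is unknown. The standing assumptions are as follows.

**(A)** The $(\delta_i,\varepsilon_i)$ are independent copies of a centered vector $(\delta,\varepsilon)$ with finite $E\delta^2=\lambda\theta$, $E\varepsilon^2=\theta$ and $E\delta\varepsilon=\mu$. The variable $\zeta:=\delta-\beta\varepsilon$ is not almost surely zero.

**(B)** The $\xi_i$ are independent copies of a nondegenerate random variable $\xi$.

**(C)** The explanatory variables are independent of the errors.

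The condition on $\zeta$ is automatic if the covariance matrix of the errors is positive definite. We treat the two usual identifiability assumptions:

- case $j=1$: $\lambda\theta$ and $\mu$ are known, and $\beta\ne0$;
- case $j=2$: $\theta$ and $\mu$ are known.

The index $j$ is suppressed below. A bar denotes an average over $1\le i\le n$. We write $\dot x_i=x_i-c\bar x$, and similarly for other sequences. Put

$$(f_i,g_i)=\begin{cases}(\dot y_i^2-\lambda\theta,\ \dot x_i\dot y_i-\mu),&j=1,\\ (\dot x_i\dot y_i-\mu,\ \dot x_i^2-\theta),&j=2,\end{cases}\qquad U=\bar g .$$

The modified least squares estimators are $\widehat\beta_n=\bar f/U$ and $\widehat\alpha_n=\bar y-\widehat\beta_n\bar x$. They are defined with probability tending to one (Lemma 6). With $u_i=f_i-\beta g_i$ and $\widetilde u_i=f_i-\widehat\beta_ng_i$, we study

$$T_n^a=\frac{\sqrt n\,U(\widehat\beta_n-\beta)}{\big(\sum(u_i-\bar u)^2/(n-1)\big)^{1/2}},\qquad T_n^b=\frac{nU(\widehat\beta_n-\beta)}{\big(\sum u_i^2\big)^{1/2}},\qquad T_n^c=\frac{nU(\widehat\beta_n-\beta)}{\big(\sum\widetilde u_i^2\big)^{1/2}}. \tag{2}$$

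Only $T_n^c$ has a completely data-based normalizer. Throughout, $0/0=0$, and $a/0=\pm\infty$ has the sign of $a$.

We write $X\in\mathrm{DAN}$ if $X$ is in the domain of attraction of the normal law, that is, if suitably centered and normed sums of independent copies of $X$ converge in distribution to $N(0,1)$.

Assuming four error moments, Martsynyuk (2007a) proved that $\xi\in\mathrm{DAN}$ implies the central limit theorem (CLT) for each statistic in (2), and for the intercept. Her Theorem 1 gives the converse for $T_n^a$ and $T_n^b$ when $c=0$ and $E|\xi|<\infty$. Martsynyuk (2007b) obtained joint CLT's under the same tail and moment assumptions. Martsynyuk (2013) allowed errors of infinite variance in a study of consistency. We know of no converse in this model for an unknown intercept or for $T_n^c$.

Theorem 1 below gives necessary and sufficient conditions for all three CLT's under **(A)**–**(C)** alone. Theorem 2 shows that, under four error moments, the CLT's for the intercept do not require $\xi\in\mathrm{DAN}$.

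The hard case is $T_n^c$. Estimating $\beta$ in the normalizer can shrink the statistic, and we must exclude that this exactly offsets a non-normal numerator. Theorem 3 does so for an arbitrary joint law. It extends the characterization of Giné, Götze and Mason (1997) for Student's statistic, on which our proof builds.

Two other results are close to Theorem 3. Chiang, Sasaki and Wang (2023) characterize the normality of cluster-robust $t$-statistics in multiple regression. They assume a law of large numbers for the design, and that the scores and the design are attracted to stable laws of a common index in $(1,2]$. Li, Liu, Shao, Shi and Xu (2026) characterize the self-normalized CLT for all rowwise independent arrays. Their normalizer is built from the independent summands themselves, and not from fitted residuals.

## 2. Main results

Put $\eta=\delta$ if $j=1$ and $\eta=\varepsilon$ if $j=2$. Our criterion is the following condition.

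**(D)** The function $t\mapsto E[\xi^2;\,|\xi|\le t]+E[\eta^2\zeta^2;\,|\eta\zeta|\le t]$ is slowly varying at infinity.

**Theorem 1.** *Assume* **(A)**–**(C)**. *For $c=0,1$ and $j=1,2$, as $n\to\infty$:*

(a) $T_n^a\xrightarrow{\mathcal D}N(0,1)$ *if and only if* **(D)** *holds;*

(b) $T_n^b\xrightarrow{\mathcal D}N(0,1)$ *if and only if* **(D)** *holds;*

(c) $T_n^c\xrightarrow{\mathcal D}N(0,1)$ *if and only if* **(D)** *holds and* $\xi\in\mathrm{DAN}$.

**Corollary 1.** *Assume* **(A)**–**(C)** *and $E\eta^2\zeta^2<\infty$, which holds if the errors have four moments. Then each of the three CLT's is equivalent to $\xi\in\mathrm{DAN}$.*

For the intercept, put $\omega_n=\bar x/U$ and

$$v_i=y_i-\alpha-\beta x_i-\omega_nu_i,\qquad \widetilde v_i=y_i-\alpha-\widehat\beta_nx_i-\omega_n\widetilde u_i .$$

**Theorem 2.** *Assume* **(A)**–**(C)** *and $c=1$. Suppose either that $E\eta^2\zeta^2<\infty$, or that* **(D)** *holds and $\xi\in\mathrm{DAN}$. Then*

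$$\frac{\sqrt n(\widehat\alpha_n-\alpha)}{\big(\sum(v_i-\bar v)^2/(n-1)\big)^{1/2}}\xrightarrow{\mathcal D}N(0,1),$$

*and the same is true with $\widetilde v_i$ in place of $v_i$.*

**Theorem 3.** *Let $(X_i,Y_i)$ be independent copies of an arbitrary random pair $(X,Y)$, neither component of which is almost surely zero. Put*

$$S_n=\sum_{i=1}^nX_i,\qquad h_i=\frac{Y_i^2}{\sum_{l=1}^nY_l^2},\qquad T_n=\frac{S_n}{\big(\sum_{i=1}^n(X_i-S_nh_i)^2\big)^{1/2}} .$$

*Then $T_n\xrightarrow{\mathcal D}N(0,1)$ if and only if $X\in\mathrm{DAN}$, $EX=0$, and $Y$ is either constant or in* $\mathrm{DAN}$.

**Remark 1.** For $Y\equiv1$, $T_n$ is Student's statistic times $\sqrt{n/(n-1)}$. In the regression $y=\beta x+\delta$, the choice $X=x\delta$, $Y=x$ gives the heteroskedasticity-robust statistic of White (1980). Theorem 3 allows any dependence between $x$ and $\delta$, and assumes neither moments nor regular variation.

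**Remark 2.** Parts (b) and (c) of Theorem 1 are different. Take $j=2$ and $\beta=1$. Let $\delta$ be a symmetric sign, and let $\varepsilon$ be symmetric and independent of $\delta$, with $P(|\varepsilon|>t)\sim t^{-4}\log t$. Then

$$E[\eta^2\zeta^2;\,|\eta\zeta|\le t]\sim\tfrac12\log^2t .$$

Let $\xi$ equal $t_k=2^{2^k}$ with probability $2^kt_k^{-2}$, $k\ge1$, and zero otherwise. Its truncated second moment is $O(\log t)$ and asymptotically doubles at each $t_k$. Thus **(D)** holds, but $\xi\notin\mathrm{DAN}$. So $T_n^a$ and $T_n^b$ are asymptotically standard normal, while $T_n^c$ is not.

If instead $\xi$ is normal and $P(|\varepsilon|>t)\sim t^{-3}$, all three CLT's fail. Without a moment condition such as that of Corollary 1, $\xi\in\mathrm{DAN}$ is therefore neither necessary nor sufficient in (a) and (b).

**Remark 3.** For $j=2$ the unknown variance may even be infinite. In **(A)**, replace $E\delta^2<\infty$ by $E|\delta|+E|\delta\varepsilon|<\infty$. Suppose that $c=0$, or that $c=1$ and $E|\xi|^{4/3}+E|\delta|^{4/3}<\infty$. Then Theorem 1 holds with **(D)** replaced by $(\xi-m+\varepsilon)\zeta\in\mathrm{DAN}$, where $m=0$ if $c=0$ and $m=E\xi$ if $c=1$. This is proved at the end of Section 3.

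We have not removed the moments of order $4/3$ from this extension. Nor do we claim that the conditions of Theorem 2 are necessary.

### Confidence intervals for slope $\beta$ and intercept $\alpha$

Let $z$ be the upper $\gamma/2$ quantile of $N(0,1)$. Under **(D)** and $\xi\in\mathrm{DAN}$, the interval

$$\widehat\beta_n\mp z\Big(\sum\widetilde u_i^2\Big)^{1/2}\Big/(n|U|)$$

has asymptotic coverage $1-\gamma$. Theorem 2 gives the analogous interval for $\alpha$, since $\alpha$ cancels when the $\widetilde v_i$ are centered.

Inverting $T_n^b$ gives the set

$$\mathcal C_n(z)=\Big\{b\in\mathbb R:\ \Big(\sum(f_i-bg_i)\Big)^2\le z^2\sum(f_i-bg_i)^2\Big\}.$$

Inverting $T_n^a$ gives $\mathcal C_n(z_n)$, where $z_n^2=nz^2/(n-1+z^2)$. For $j=1$ these are the intervals of Theorem 4 of Martsynyuk (2007a), which assumes four error moments and $E|\xi|^{8/3}<\infty$.

**Corollary 2.** *Under* **(A)**–**(D)**, *both sets have asymptotic coverage $1-\gamma$. If also $\xi\in\mathrm{DAN}$, both are compact intervals with probability tending to one.*

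## 3. Proofs of main results

Bold letters denote vectors in $\mathbb R^n$, and $\|\cdot\|$ is the Euclidean norm. The variable $Z$ is standard normal, and $C$ denotes constants that may change from line to line.

### 3.1. Some auxiliary results

In this subsection $(X,Y)$ is as in Theorem 3. Put

$$V_n=\|\mathbf X\|,\qquad W_n=\|\mathbf Y\|,\qquad N_n=S_n/V_n,\qquad p_X(t)=E\min(1,X^2/t^2).$$

The function $p_X$ is positive, continuous and nonincreasing, and tends to zero. Also, $t^2p_X(t)$ is nondecreasing. Hence

$$p_X(t/a)\le\max(1,a^2)\,p_X(t)\quad(a>0),\qquad t^{-2}\le Cp_X(t)\quad(t\ge1). \tag{3}$$

The first lemma collects known results. For (a) and (c), see Feller (1971, Section XVII.5) and O'Brien (1980). Part (b) is due to Giné, Götze and Mason (1997).

**Lemma 1.** (a) *The following are equivalent:*

- *$X$ is constant or in* $\mathrm{DAN}$;
- *$E[X^2;|X|\le t]$ is slowly varying at infinity;*
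- *$P(|X|>t)=o(p_X(t))$ as $t\to\infty$;*
- $\max_{i\le n}X_i^2/V_n^2\xrightarrow{P}0$.

(b) *$N_n\xrightarrow{\mathcal D}Z$ if and only if $X\in\mathrm{DAN}$ and $EX=0$.*

(c) *If $X\in\mathrm{DAN}$ and $np_X(b_n)=1$, then $E|X|<\infty$, $b_n=n^{1/2+o(1)}$, $V_n/b_n\xrightarrow{P}1$ and $S_n-nEX=O_P(b_n)$. Moreover, $nE[|X|;|X|>\tau b_n]=o(b_n)$ for every $\tau>0$.*

We shall use the following drift condition, of the kind studied by Griffin (2002):

$$E[X;\,|X|\le t]=O\big(tp_X(t)\big),\qquad t\to\infty. \tag{4}$$

**Lemma 2.** (a) *Let $r=np_X(t)$. Then $P(V_n>at)\le r/a^2$ for $0<a\le1$, and $P(V_n^2<rt^2/2)\le4/r$.*

(b) *If* (4) *fails, there are $t_k\to\infty$ such that, for every $0<\tau<1$ and $n_k=\lfloor\tau/p_X(t_k)\rfloor$,*

$$\liminf_kP\big(V_{n_k}\le t_k,\ |S_{n_k}|\ge3t_k\big)\ge1-\tau .$$

*Proof.* The sum $\sum\min(1,X_i^2/t^2)$ has mean $r$ and variance at most $r$. It lies between $\min(1,V_n^2/t^2)$ and $V_n^2/t^2$. So (a) follows from the inequalities of Markov and Chebyshev.

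For (b), choose $t_k\to\infty$ with $|E[X;|X|\le t_k]|/(t_kp_X(t_k))\to\infty$. By (a), $V_{n_k}\le t_k$ with probability at least $1-\tau$. On this event $S_{n_k}$ equals $\sum X_i1\{|X_i|\le t_k\}$. The latter sum has variance at most $t_k^2$, and the modulus of its mean divided by $t_k$ tends to infinity. $\square$

The next lemma says that asymptotic centering of $N_n$ determines its asymptotic variance. The integral formulas in the proof are standard (cf. Albrecher and Teugels (2007)), and the polynomial approximation is Karamata's method.

**Lemma 3.** *If* (4) *holds, then $\sup_nEN_n^2<\infty$. If also $EN_n\to0$, then $EN_n^2\to1$.*

*Proof.* For $s>0$ put

$$\chi(s)=E\,Xe^{-sX^2},\qquad \psi(s)=-\log Ee^{-sX^2}.$$

The function $\psi$ is concave and strictly increasing. It satisfies $\psi(0+)=0$ and $E\min(1,sX^2)\le2\psi(s)$.

*Step 1: two bounds.* We have $|ye^{-y^2}-y1\{|y|\le1\}|\le\min(1,y^2)$. Taking $y=\sqrt sX$ and using (4) gives

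$$\sqrt s\,|\chi(s)|\le C\psi(s) \tag{5}$$

for small $s$. Since $\sqrt s|\chi(s)|\le1$, (5) holds for all $s>0$.

Let $\nu(ds)=\chi(s)s^{-1/2}ds$. For $t\le s$,

$$|\chi(t)|\le|\chi(s)|+E\big[|X|(e^{-tX^2}-e^{-sX^2})\big].$$

Moreover,

$$\int_0^s|X|\big(e^{-tX^2}-e^{-sX^2}\big)t^{-1/2}dt\le\min\big(\sqrt\pi,\,2(sX^2)^{3/2}\big)\le2\min(1,sX^2).$$

Together with (5), this gives $|\nu|((0,s])\le C\psi(s)$. Let $\rho$ be the image of $\nu$ under $\psi$. Then $|\rho|((0,r])\le Cr$ for all $r>0$, and so

$$\int e^{-qr}|\rho|(dr)\le C/q,\qquad \int re^{-qr}|\rho|(dr)\le C/q^2,\qquad q>0. \tag{6}$$

*Step 2: the moments.* Use $V^{-1}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-sV^2}ds$ and $V^{-2}=\int_0^\infty e^{-sV^2}ds$. Fubini's theorem applies because $|X_i|\le V_n$, and it yields

$$EN_n=\frac n{\sqrt\pi}\int e^{-(n-1)r}\rho(dr), \tag{7}$$

$$EN_n^2=P(V_n>0)+n(n-1)\int\sqrt s\,|\chi(s)|\,e^{-(n-2)\psi(s)}\,|\nu|(ds). \tag{8}$$

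By (5) and (6), the right side of (8) is bounded in $n$. For each fixed $s_0>0$, the range $s>s_0$ contributes $o(1)$ to it. The second assertion therefore follows once we prove that $EN_n\to0$ implies

$$\sqrt s\,\chi(s)=o(\psi(s)),\qquad s\downarrow0. \tag{9}$$

*Step 3: proof of* (9). Put $\Lambda(q)=q\int e^{-qr}\rho(dr)$. By (7), $\Lambda(n)\to0$. By (6), $|\Lambda'(q)|\le C/q$. Hence $\Lambda(q)\to0$ as $q\to\infty$.

Take any $s_k\downarrow0$ and put $r_k=\psi(s_k)$. It follows that

$$r_k^{-1}\int f(r/r_k)\,\rho(dr)\to0 \tag{10}$$

for $f(y)=e^{-ly}$, $l=1,2,\dots$. Now let $f$ be continuous with compact support in $(0,\infty)$. Approximate $e^yf(y)$ uniformly by polynomials in $e^{-y}$. The first bound in (6) shows that (10) holds for this $f$ too.

Define

$$\Psi_k(t)=\psi(ts_k)/r_k,\qquad M_k(t)=\sqrt{s_k}\,\chi(ts_k)/r_k .$$

Concavity gives $\Psi_k(t)\le\max(1,t)$ and $\Psi_k'(t)\le\Psi_k(t)/t$. By the Cauchy–Schwarz inequality,

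$$\chi'(s)^2\le E\big[X^2e^{-sX^2}\big]\,E\big[X^4e^{-sX^2}\big]\le2\psi'(s)\psi(s)/s^2 .$$

Combining this with (5), we obtain

$$|M_k(t)|\le C\Psi_k(t)/\sqrt t,\qquad |M_k'(t)|\le\sqrt{2\Psi_k(t)\Psi_k'(t)}\,/\,t. \tag{11}$$

By the Arzelà–Ascoli theorem, along a subsequence $\Psi_k\to\Psi$ and $M_k\to M$ locally uniformly on $(0,\infty)$. The limit $\Psi$ is concave and nondecreasing. So, for some $t^*\in[0,\infty]$, it is strictly increasing on $(0,t^*)$ and constant on $(t^*,\infty)$.

If $t^*<a<b$, then (11) gives

$$\int_a^b|M_k'|\le C_{a,b}\big(\Psi_k(b)-\Psi_k(a)\big)^{1/2}\to0 .$$

Thus $M$ is constant on $(t^*,\infty)$. The constant is zero, by the first bound in (11) with $t\to\infty$.

Next let $F$ be continuous with compact support in $(0,t^*)$. Apply (10) to $f=F\circ\Psi^{-1}$, extended by zero. The left side of (10) equals $\int f(\Psi_k(t))M_k(t)t^{-1/2}dt$. By monotonicity, for large $k$ these integrands vanish outside a fixed compact subset of $(0,t^*)$. Hence $\int F(t)M(t)t^{-1/2}dt=0$, and $M=0$ on $(0,t^*)$.

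By continuity $M\equiv0$. In particular $M_k(1)\to0$ along the subsequence. As $(s_k)$ was arbitrary, (9) follows. $\square$

*Proof of Theorem 3.* Put $H_n=\|\mathbf h\|$, so that $H_n^2\le\max h_i\le H_n\le1$. When $V_n>0$,

$$T_n=\frac{N_n}{\|\mathbf X/V_n-N_n\mathbf h\|}. \tag{12}$$

Under the stated conditions, Lemma 1 gives $N_n\xrightarrow{\mathcal D}Z$ and $H_n\xrightarrow{P}0$. This proves sufficiency. From now on assume $T_n\xrightarrow{\mathcal D}Z$.

*Step 1: $N_n$ is bounded in $L^2$.* By (12), $|T_n|\ge|N_n|/(1+|N_n|)$. If (4) failed, Lemma 2(b) would give $P(|Z|\ge3/4)\ge1-\tau$ for every $\tau\in(0,1)$. Hence (4) holds. By Lemma 3 there is a $K$ with $P(|S_n|>KV_n)\le1/9$ for all $n$.

*Step 2: $X$ and $Y$ are not large together.* For small $r>0$ choose $t_X(r)$ and $t_Y(r)$ with $p_X(t_X(r))=p_Y(t_Y(r))=r$. We claim that

$$\Delta(r):=P\big(|X|>t_X(r),\ |Y|>t_Y(r)\big)=o(r),\qquad r\downarrow0. \tag{13}$$

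Suppose instead that $\Delta(r)\ge dr$, with $d>0$, along a sequence $r\downarrow0$. Fix a small $\tau>0$ and take $n=\lfloor\tau^2/r\rfloor$. Primes denote quantities computed without the $i$th pair. Let $E_i$ be the event that $|X_i|>t_X(r)$, $|Y_i|>t_Y(r)$ and

$$V'\le3\tau\,t_X(r),\qquad W'\le3\tau\,t_Y(r),\qquad |S'|\le KV'.$$

By Lemma 2(a), the three displayed inequalities hold together with probability at least $2/3$. They are independent of $(X_i,Y_i)$. The $E_i$ are disjoint, so their union has probability at least $\frac23d\tau^2-o(1)$.

On $E_i$ we have $|S_n-X_i|\le3K\tau|X_i|$. Consequently, both $\mathbf X/S_n$ and $\mathbf h$ are within $C\tau$ of the $i$th unit vector, with $C$ independent of $\tau$. Thus

$$1/|T_n|=\|\mathbf X/S_n-\mathbf h\|\le2C\tau .$$

It follows that $P(|Z|\ge1/(2C\tau))\ge\frac23d\tau^2$ for all small $\tau$, which is false. This proves (13).

*Step 3: $N_n$ and $H_n$ are asymptotically independent.* By (13), we can let $R=R_n\to\infty$ so slowly that $R^4/n\to0$ and $n\Delta(R^3/n)\to0$. Put

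$$a=t_X(R^3/n),\qquad b=t_Y(R/n),\qquad I=\{i\le n:|Y_i|>b\}.$$

Then $E|I|\le R$ and $b\ge t_Y(R^3/n)$.

Let $X_1^\circ,\dots,X_n^\circ$ be independent of each other and of the sample, each with the conditional law of $X$ given $|Y|\le b$. With probability tending to one,

$$\max_{i\in I}\max(|X_i|,|X_i^\circ|)\le a,\qquad V_n^2\ge R^3a^2/2,\qquad W_n^2\ge Rb^2/2 .$$

Indeed, the first inequality fails with probability at most $n\Delta(R^3/n)+R^4/(n-R)$. The other two follow from Lemma 2(a). Therefore

$$\sum_{i\in I}\big(|X_i|+|X_i^\circ|\big)=o_P(V_n). \tag{14}$$

Replace $X_i$ by $X_i^\circ$ for $i\in I$, and let $\widehat N_n$ be the resulting self-normalized sum. By (14) and Step 1, $\widehat N_n=N_n+o_P(1)$. Given the vector $(Y_i1\{i\in I\})_{i\le n}$, the modified variables are always independent copies of $X_1^\circ$. So $\widehat N_n$ is independent of that vector, and hence of

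$$\widehat h_i=\frac{Y_i^21\{i\in I\}}{\sum_{l\in I}Y_l^2+nE[Y^2;|Y|\le b]},\qquad 1\le i\le n .$$

The sum $\sum_{l\notin I}Y_l^2$ has variance at most $nb^4p_Y(b)=Rb^4$. Thus the denominator of $\widehat h_i$ is $W_n^2(1+o_P(1))$. Also $\sum_{i\notin I}h_i^2\le b^2/W_n^2=o_P(1)$. Hence $\|\mathbf h-\widehat{\mathbf h}\|=o_P(1)$.

The vector $\widehat{\mathbf h}$ is supported on $I$ and has entries in $[0,1]$. So (14) gives $\langle\mathbf X/V_n,\mathbf h\rangle=o_P(1)$, and (12) becomes

$$T_n=\frac{N_n}{\sqrt{1+N_n^2H_n^2}}+o_P(1).$$

Consequently, every subsequential limit $(N,H)$ of the tight sequence $(N_n,H_n)$ has independent components, and

$$Z:=N/\sqrt{1+N^2H^2}\quad\text{is standard normal.}$$

*Step 4: conclusion.* We have $N\ne0$ almost surely and $Z^{-2}=N^{-2}+H^2$. By independence, for all $s\ge0$,

$$0=E\big[\operatorname{sign}(Z)e^{-s/Z^2}\big]=E\big[\operatorname{sign}(N)e^{-s/N^2}\big]\,Ee^{-sH^2}.$$

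By uniqueness of Laplace transforms, $N$ is symmetric. This holds for every subsequential limit, and $N_n$ is bounded in $L^2$. Hence $EN_n\to0$ along the full sequence.

Lemma 3 now gives $EN_n^2\to1$. By Fatou's lemma,

$$1=E\frac{N^2}{1+N^2H^2}\le EN^2\le1 .$$

Thus $H=0$ and $N=Z$ almost surely. We conclude that $N_n\xrightarrow{\mathcal D}Z$ and $\max h_i\xrightarrow{P}0$. Lemma 1 finishes the proof. $\square$

**Lemma 4.** *Suppose that random vectors $\mathbf u,\mathbf h^*\in\mathbb R^n$ and the sum $S_n^*=\sum u_i$ satisfy*

$$\|\mathbf u-\mathbf X\|+|S_n^*-S_n|=o_P(V_n),\qquad \|\mathbf h^*-\mathbf h\|=o_P(1).$$

*Then $S_n^*/\|\mathbf u\|\xrightarrow{\mathcal D}Z$ if and only if $N_n\xrightarrow{\mathcal D}Z$. Also, $T_n^*:=S_n^*/\|\mathbf u-S_n^*\mathbf h^*\|\xrightarrow{\mathcal D}Z$ if and only if $T_n\xrightarrow{\mathcal D}Z$.*

*Proof.* Put $N_n^*=S_n^*/V_n=N_n+o_P(1)$. Since $\|\mathbf u\|/V_n\xrightarrow{P}1$, the first assertion is Slutsky's lemma.

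With probability tending to one, $|N_n^*|\le1/8$ implies $|T_n^*|\le2|N_n^*|$. Likewise $|N_n|\le1/8$ implies $|T_n|\le2|N_n|$. So, if either $T_n$ or $T_n^*$ converges in distribution to $Z$, then both $1/N_n$ and $1/N_n^*$ are $O_P(1)$. In that case $N_n$ and $N_n^*$ have the same sign with probability tending to one, and

$$\frac1{T_n^*}=\operatorname{sign}(N_n^*)\Big\|\frac{\mathbf u}{V_nN_n^*}-\mathbf h^*\Big\|=\frac1{T_n}+o_P(1).\qquad\square$$

### 3.2. Auxiliary results for the model and proofs of main results

Assume **(A)**–**(C)**. Let $\kappa=\beta$ if $j=1$ and $\kappa=1$ if $j=2$. Let $m=cE\xi$ if $E\xi^2<\infty$, and $m=0$ otherwise. We apply Section 3.1 to

$$Y=\xi-m,\qquad X=\kappa Y\zeta+w,\qquad\text{where } w=\eta\zeta-E\eta\zeta .$$

With $z_i=\kappa Y_i+\eta_i$, direct substitution gives

$$X_i=z_i\zeta_i-E\eta\zeta,\qquad u_i=\dot z_i\dot\zeta_i-E\eta\zeta,\qquad g_i=\dot z_i\dot x_i-E\eta\varepsilon . \tag{15}$$

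Put $S_n^*=\sum u_i$ and $h_i^*=g_i/\sum g_l$. On $\{U\ne0\}$ we have $nU(\widehat\beta_n-\beta)=S_n^*$ and $\widetilde{\mathbf u}=\mathbf u-S_n^*\mathbf h^*$. Therefore

$$T_n^b=\frac{S_n^*}{\|\mathbf u\|},\qquad T_n^c=\frac{S_n^*}{\|\mathbf u-S_n^*\mathbf h^*\|},\qquad T_n^a=T_n^b\sqrt{\frac{n-1}{n-(T_n^b)^2}} . \tag{16}$$

In particular, the CLT's for $T_n^a$ and $T_n^b$ are equivalent.

Fix $L$ such that the event $G=\{|\zeta|\ge1/L,\ |w|\le L\}$ has positive probability. This event is independent of $Y$, and on it

$$|X|\ge|\kappa||Y|/L-L. \tag{17}$$

Given the errors, $X$ is a nonconstant affine function of $\xi$ on $G$. So $X$ is nondegenerate.

The next lemma is related to the product theorem of Maller (1981).

**Lemma 5.** *Let $p=p_\xi+p_{\eta\zeta}$. Then $p_Y\le Cp_X$ and $C^{-1}p\le p_X\le Cp$ on $[1,\infty)$. Furthermore, $X\in\mathrm{DAN}$ if and only if* **(D)** *holds. In that case $EX=0$ and $P(|Y|>t)=o(p_X(t))$.*

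*Proof.* For any random variables $A$ and $B$ we have $p_{A+B}\le2p_A+2p_B$. By (3), additive constants can be absorbed into $p_\xi$, $p_Y$ or $p_X$ on $[1,\infty)$. By (3) and independence,

$$p_{Y\zeta}\le E\max(1,\zeta^2)\,p_Y .$$

Hence $p_X\le Cp$. From (17) we get $P(G)p_Y\le Cp_X$. The identity $w=X-\kappa Y\zeta$ then gives $p_{\eta\zeta}\le Cp_X$. This proves the inequalities.

Apply Lemma 1(a) to the equal mixture of the laws of $\xi$ and $\eta\zeta$. It shows that **(D)** is equivalent to

$$P(|\xi|>t)+P(|\eta\zeta|>t)=o(p(t)).$$

Similarly, $X\in\mathrm{DAN}$ is equivalent to $P(|X|>t)=o(p(t))$. Each of these two conditions implies $P(|Y|>t)=o(p(t))$. For the second, use (17) and (3).

Suppose then that $P(|Y|>t)=o(p(t))$. For each fixed $a>0$, the ratio $P(a|Y|>t)/p(t)$ tends to zero, and it is at most $C\max(1,a^2)$. Dominated convergence gives $P(|Y\zeta|>t)=o(p(t))$. So $P(|X|>t)=o(p(t))$ holds if and only if $P(|\eta\zeta|>t)=o(p(t))$. This proves the equivalence.

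Finally, **(D)** implies $E|\xi|<\infty$ by Lemma 1(c), and hence $EX=0$. $\square$

**Lemma 6.** *Under* **(A)**–**(C)**,

(a) $\|\mathbf u-\mathbf X\|+|S_n^*-S_n|=o_P(W_n)$;

(b) $nU/(\kappa W_n^2)\xrightarrow{P}1$ *and* $\|\mathbf h^*-\mathbf h\|\xrightarrow{P}0$.

*Proof.* Since $Y$ is nondegenerate, $\sqrt n=O_P(W_n)$. If $E\xi^2=\infty$, then moreover

$$\sqrt n=o_P(W_n),\qquad \sum|Y_i|=o_P(\sqrt n\,W_n). \tag{18}$$

The first relation is the law of large numbers. The second follows by letting $n$ and then $K$ tend to infinity in

$$\sum|Y_i|\le Kn+W_n\sqrt{\#\{i:|Y_i|>K\}} .$$

(a) If $c=0$, then $\mathbf u=\mathbf X$. If $c=1$, then (15) gives

$$\|\mathbf u-\mathbf X\|\le|\bar\zeta|\,\|\mathbf z\|+|\bar z|\,\|\boldsymbol\zeta\|,\qquad S_n^*-S_n=-n\bar z\bar\zeta . \tag{19}$$

Both quantities are $O_P(W_n/\sqrt n+\sqrt n|\bar z|)$. It remains to note that $\sqrt n\,\bar z=o_P(W_n)$. If $E\xi^2<\infty$, this holds because $\bar z\to0$. Otherwise it follows from (18).

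(b) Let $E\xi^2<\infty$. The law of large numbers gives $U\to\kappa EY^2\ne0$. Also,

$$\|\mathbf g\|\le\max|\dot z_i|\,\|\dot{\mathbf x}\|+C\sqrt n=o_P(n).$$

Thus $\|\mathbf h^*\|\xrightarrow{P}0$. By Lemma 1(a), $\|\mathbf h\|\xrightarrow{P}0$ as well.

Let $E\xi^2=\infty$. By (18), both $\|\dot{\mathbf z}-\kappa\mathbf Y\|$ and $\|\dot{\mathbf x}-\mathbf Y\|$ are $o_P(W_n)$. The Cauchy–Schwarz inequality gives $\sum|g_i-\kappa Y_i^2|=o_P(W_n^2)$, which implies both assertions. $\square$

To apply Lemma 4, we need $o_P(V_n)$ in place of $o_P(W_n)$. This is not automatic, because $\zeta_i$ may vanish at a dominant value of $\xi_i$. We show that asymptotic normality excludes such values. A similar use of one large summand appears in Li et al. (2026).

**Lemma 7.** *If* **(D)** *holds, or if $T_n^b$ or $T_n^c$ converges in distribution to $Z$, then $W_n=O_P(V_n)$.*

*Proof.* We first show that it suffices to prove

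$$\lim_{K\to\infty}\limsup_{t\to\infty}\frac{P(|Y|>Kt)}{p_X(t)}=0. \tag{20}$$

Fix $r>0$ and choose $t_n$ with $np_X(t_n)=r$. Lemma 2(a) gives $P(V_n^2<rt_n^2/2)\le4/r$. For $K\ge1$ and large $n$, Lemmas 2(a) and 5 give

$$P(W_n>K^2t_n)\le np_Y(K^2t_n)\le nP(|Y|>Kt_n)+CrK^{-2}.$$

Choosing first $r$ and then $K$ large proves that (20) implies the lemma. Under **(D)**, (20) follows from Lemma 5.

Now assume one of the two CLT's. We claim that $X$ satisfies (4). Otherwise take $t_k$ and $n=n_k$ from Lemma 2(b). Since $p_Y\le Cp_X$, with probability at least $1-C\tau-o(1)$ we have

$$V_n\le t_k,\qquad W_n\le t_k,\qquad |S_n|\ge3t_k .$$

By Lemma 6, after discarding an event of vanishing probability, we also have $\|\mathbf u\|\le2t_k\le|S_n^*|$ and $\|\mathbf h^*\|\le2$. Then $|T_n^b|\ge1$ and $|T_n^c|\ge1/3$. For small $\tau$ this contradicts the assumed CLT. So (4) holds. By Lemma 3, there is a $K_0$ with $P(|S_n|>K_0V_n)\le1/9$ for all $n$.

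Suppose that (20) fails. Then there are $d>0$ and $K_k,t_k\to\infty$ with

$$P(|Y|>K_kt_k)\ge d\,p_X(t_k).$$

Take $n=\lfloor\tau/p_X(t_k)\rfloor$ with a small fixed $\tau>0$. Let $E_i$ be the event that $|Y_i|>K_kt_k$, that $G$ occurs for the $i$th errors, and that the other observations satisfy

$$V'\le t_k,\qquad W'\le t_k,\qquad |S'|\le K_0V'.$$

For $\tau$ small enough, the displayed inequalities hold with probability at least $1/2$. The $E_i$ are disjoint, so their union has probability at least $\tau dP(G)/2-o(1)$.

By (17), uniformly on $E_i$ we have $t_k=o(|X_i|)$ and $W_n=O(|X_i|)$. Apply Lemma 6 and discard an event of vanishing probability. Then, on $E_i$, $S_n^*/X_i=1+o(1)$, and both $\mathbf u/X_i$ and $\mathbf h^*$ are within $o(1)$ of the $i$th unit vector. By (16), $|T_n^b|\to1$ and $|T_n^c|\to\infty$ on events whose probabilities stay away from zero. This contradicts the assumed CLT. $\square$

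*Proof of Theorem 1 and Corollary 1.* Whichever side of (b) or (c) is assumed, Lemmas 6 and 7 verify the hypotheses of Lemma 4. By (16), the CLT for $T_n^b$ is then equivalent to $N_n\xrightarrow{\mathcal D}Z$, and the CLT for $T_n^c$ is equivalent to $T_n\xrightarrow{\mathcal D}Z$.

Part (b) now follows from Lemmas 1(b) and 5. Part (c) follows from Theorem 3 and Lemma 5, since $Y\in\mathrm{DAN}$ if and only if $\xi\in\mathrm{DAN}$. Part (a) is equivalent to (b).

If $E\eta^2\zeta^2<\infty$, then **(D)** is equivalent to the slow variation of $E[\xi^2;|\xi|\le t]$. This gives Corollary 1. $\square$

*Proof of Theorem 2.* We have

$$v_i=\zeta_i-\omega_nu_i,\qquad \sum v_i=n(\widehat\alpha_n-\alpha),\qquad \widetilde{\mathbf v}-\mathbf v=-(\widehat\beta_n-\beta)\mathbf x+\omega_nS_n^*\mathbf h^* .$$

By Lemma 6 and its proof, $|\widehat\beta_n-\beta|\,\|\dot{\mathbf x}\|=O_P(|S_n^*|/W_n)$. It therefore suffices to find constants $\omega_n^0$ and $d_n>0$ such that $v_i^0=\zeta_i-\omega_n^0X_i$ satisfy

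$$\sum v_i^0/d_n\xrightarrow{\mathcal D}Z,\qquad \|\mathbf v^0\|/d_n\xrightarrow{P}1, \tag{21}$$

$$\|\mathbf v-\mathbf v^0\|+\Big|\sum(v_i-v_i^0)\Big|+\frac{|S_n^*|}{W_n}+|\omega_nS_n^*|\,\|\mathbf h^*\|=o_P(d_n). \tag{22}$$

Suppose first that $E\eta^2\zeta^2<\infty$. Given the explanatory variables, the $X_i$ are independent and centered, with second moments at most $C(1+Y_i^2)$. Hence $|S_n|+V_n=O_P(W_n)$. By Lemma 6, $|S_n^*|+\|\mathbf u\|=O_P(W_n)$ as well. There are two subcases.

If $E\xi^2=\infty$, then (18) and Lemma 6(b) give $\omega_n=o_P(\sqrt n/W_n)$. So (21) and (22) hold with $\omega_n^0=0$ and $d_n^2=nE\zeta^2$.

If $E\xi^2<\infty$, then $\omega_n\xrightarrow{P}\omega^0=E\xi/(\kappa\operatorname{Var}\xi)$ and $\|\mathbf h^*\|\xrightarrow{P}0$. So (21) and (22) hold with $\omega_n^0=\omega^0$ and $d_n^2=nE(\zeta-\omega^0X)^2$. This is positive: if $\omega^0\ne0$, then $\zeta-\omega^0X$ is a nonconstant affine function of $\xi$ on $G$.

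It remains to consider the case where **(D)** holds, $\xi\in\mathrm{DAN}$ and $E\eta^2\zeta^2=\infty$. By Lemma 5, $X\in\mathrm{DAN}$, $EX=0$ and $EX^2=\infty$. Define $b_n$ and $B_n$ by $np_X(b_n)=np_Y(B_n)=1$. Then $\sqrt n=o(b_n)$. Put

$$\omega_n^0=\frac{nE\xi}{\kappa B_n^2},\qquad d_n^2=nE\zeta^2+(\omega_n^0b_n)^2 .$$

Lemmas 1, 6 and 7 give

$$\omega_n=\omega_n^0(1+o_P(1))+O_P(n^{-1/3}),\qquad \|\mathbf h^*\|=o_P(1),$$

$$|S_n^*|+\|\mathbf u\|=O_P(b_n),\qquad \|\mathbf u-\mathbf X\|+|S_n^*-S_n|=o_P(b_n).$$

As $b_n=O(n^{2/3})$, (22) follows.

For (21), put $\check X=X1\{|X|\le b_n\}$. Then $nP(X\ne\check X)\to0$, $nE\check X=o(b_n)$ and $nE\check X^2\sim b_n^2$. For every $K$,

$$E|\zeta\check X|\le KE|X|+\big(E[\zeta^2;|\zeta|>K]\,E\check X^2\big)^{1/2}.$$

Hence $nE|\zeta\check X|=o(\sqrt n\,b_n)$, and so $\sum\zeta_iX_i=o_P(\sqrt n\,b_n)$. The truncated variables satisfy Lindeberg's condition by Lemma 1(c). Thus

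$$\Big(\sum\zeta_i\Big/\sqrt{nE\zeta^2},\ S_n/b_n\Big)\xrightarrow{\mathcal D}N(0,I_2).$$

Together with $V_n/b_n\xrightarrow{P}1$, these facts give (21). $\square$

*Proof of Corollary 2.* The coverage follows from Theorem 1(a),(b). The set $\mathcal C_n(z)$ contains $\widehat\beta_n$. It is the set where a quadratic in $b$ with leading coefficient

$$(nU)^2\big(1-z^2\|\mathbf h^*\|^2\big)$$

is nonpositive. If $\xi\in\mathrm{DAN}$, this coefficient is positive with probability tending to one, by Lemmas 1(a) and 6(b). The same argument applies to $z_n$, since $z_n\to z$. $\square$

*Proof of Remark 3.* Define $X$ and $Y$ with the value of $m$ given there. For $j=2$, the proof of Lemma 6(b) does not involve $\delta$, and it remains valid with this $m$.

If $c=0$, then $\mathbf u=\mathbf X$. If $c=1$, the Marcinkiewicz–Zygmund law of large numbers shows that $n\bar z$, $n\bar\zeta$, $\|\mathbf z\|$ and $\|\boldsymbol\zeta\|$ are all $o_P(n^{3/4})$. The two quantities in (19) are then $o_P(\sqrt n)$, and hence $o_P(V_n)$. In both cases Lemma 4 applies.

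Finally, $X\in\mathrm{DAN}$ implies $E|Y\zeta|<\infty$, and therefore $EX=0$. The assertion follows from Lemma 1(b) and Theorem 3. $\square$
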